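\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{plain}

\title{Computing EF1 Allocations for Monotone Valuations\\ with Logarithmically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time algorithm that divides $m$ indivisible
goods among $n$ agents with arbitrary monotone valuations, always achieves
envy-freeness up to one good (EF1), and uses $O(n^4\log^2 n\log m)$
comparison queries in expectation. Deterministically, $O(n^4\log n\log^2 m)$
queries suffice, and so do $O(\log m)$ queries for every fixed $n$, which is
optimal. For additive valuations we obtain $O(n^4\log^2 n\log m)$ queries
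deterministically and in polynomial time. The best previous bounds,
$O(n^8\log m)$ comparison queries and $O(n^5\log^2 m)$ value queries, both
required additivity.
\end{abstract}

\section{Introduction}

When goods cannot be divided, it may be impossible to allocate them so that
nobody envies anybody else. The usual substitute is \emph{envy-freeness up to
one good} (EF1)~\cite{Budish11}, which tolerates envy that disappears when a
single good is deleted from the envied bundle. Envy-cycle
elimination~\cite{LMMS04} produces an EF1 allocation whenever valuations are
monotone, but it handles the goods one at a time.

We ask how much the agents must reveal when the goods are many. A \emph{value
query} asks an agent what a bundle is worth. A \emph{comparison
query}~\cite{BLLST24} only asks which of two bundles she prefers, and can be
simulated by two value queries. Oh, Procaccia, and Suksompong~\cite{OPS21}
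showed that deterministic algorithms need $\Omega(\log m)$ value queries for
$m$ goods. They matched this for two monotone or three additive agents, and
used $O(\log^2 m)$ queries for three monotone agents.

Two recent papers~\cite{DI26,LLTZ26} handle any number $n$ of additive agents.
To our knowledge, no polylogarithmic bound was known for four or more agents
with different monotone valuations. In this paper we obtain a logarithmic
bound for all monotone valuations, and we also improve the bounds for additive
ones.

\subsection{Our results}

\begin{theorem}
\label{thm:main}
For $n\ge2$ agents with monotone valuations over $m>n$ goods, a complete EF1
allocation can be found
\begin{enumerate}
\item[(a)] by a randomized algorithm that never errs and uses
 $O(n^4\log^2 n\log m)$ comparison queries in expectation;
\item[(b)] by a deterministic algorithm that uses
 $\min\{O(n^4\log n\log^2 m),\ n^{O(n)}\log m\}$ comparison queries;
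\item[(c)] if the valuations are additive, by a deterministic algorithm that
 uses $O(n^4\log^2 n\log m)$ comparison queries.
\end{enumerate}
The running time is polynomial in $n$ and $m$, in expectation for (a). With
value queries, the bounds in (a) and (c) improve to $O(n^4\log n\log m)$, and
the first bound in (b) improves to $O(n^4\log^2 m)$.
\end{theorem}

Feige's communication lower bound~\cite{Feige25} implies that even randomized
algorithms need $\Omega(n\log(m/n))$ comparison queries, already for identical
additive valuations (see~\cite{YS26}). For each fixed $n\ge2$, the comparison
complexity of EF1 for monotone valuations is therefore $\Theta(\log m)$, with
or without randomization.

\subsection{Closest work}

Dupr\'e la Tour and Igarashi~\cite{DI26} give a deterministic polynomial-time
algorithm for additive valuations with $O(n^5\log^2 m)$ value queries. Lin,
Liu, Tao, and Zhou~\cite{LLTZ26} use $O(n^8\log m)$ comparison queries for
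additive goods or chores. As noted in~\cite{DI26}, a direct implementation of
their algorithm takes $m^{O(n)}$ time. The discussion in~\cite{DI26} raises two
problems: combining $\log m$ queries with polynomial time, and going beyond
additivity. Theorem~\ref{thm:main} solves both. Part (c) improves both earlier
query bounds, and part (b) improves the bound of~\cite{DI26} without assuming
additivity.

Our last step has the same form as the algorithm of Lin et al. They build
$n-1$ bundles and move suffixes of these bundles into an $n$th one. They prove
that suitable cuts exist using a topological theorem of Meunier and
Su~\cite{MS19}, and find the cuts by comparing prefixes on adaptively chosen
coarse grids. Their initial bundles are nearly equal in value for every agent,
and their construction depends on additivity.

We contribute two things. First, we describe the cuts by a deferred acceptance
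process, which gives a faster search that runs in polynomial time. Second, we
show how to build suitable initial bundles for arbitrary monotone valuations.

\subsection{Proof overview}

\paragraph{Frames.}
We keep $n-1$ disjoint sequences of goods, called \emph{chains}. A
\emph{frame} cuts every chain and gives every agent a \emph{benchmark} bundle.
Whichever agent leaves, the others can share the $n-1$ prefixes so that each
meets her benchmark and the result is EF1. The frames are the successive
states of deferred acceptance, so they are linearly ordered.

\paragraph{Searching with few queries.}
Whether a set of cuts is a frame, and which frame comes next, depends only on
the prefixes next to the cuts. Hence a frame computed on a coarse grid either
is the one we want or points to a grid interval containing a cut that we want.
Reweighting these intervals finds the frame in $O(n\log m)$ rounds.

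\paragraph{Completing the allocation.}
Suppose that the \emph{pool} of goods outside the chains is \emph{dominated}:
nobody prefers it to her benchmark. Moving along the frames shortens the
chains and enlarges the pool. When somebody first wants the pool, we give it
to her and obtain EF1. Goods that were set aside earlier are then inserted by
envy-cycle elimination.

\paragraph{Making the pool dominated.}
If we append new goods to all chains, one search absorbs at least one of the
extensions entirely. So if the pool is divided into $N$ cells, $O(n\log N)$
searches confine it to fewer than $n-1$ cells. We cannot choose which cells
survive. Singleton cells give the $\log^2 m$ bound. For a single logarithm we
use $\mathrm{poly}(n)$ cells and set a few goods aside, so that the survivors
are dominated whichever they are. We can choose such cells deterministically,
by piercing unions of intervals, or at random.

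\subsection{Related work}

Yamagata and Sumita~\cite{YS26} use $O(n\log n\log(m/n))$ comparisons when all
agents have the same monotone valuation. Our bundles need not be connected. For
connected $\varepsilon$-envy-free cake cutting, Mackenzie and
Suzuki~\cite{MS26} show that seven additive agents already require
$(1/\varepsilon)^{\Omega(1)}$ queries.

Our proofs adapt several known ideas. Deferred acceptance is due to Gale and
Shapley~\cite{GS62}, and its version with prices to Kelso and
Crawford~\cite{KC82}. Trimming pieces at competing marks is familiar from cake
cutting~\cite{AM16}, and unenvied pools appear in~\cite{CKMS21}. Divisions that
survive the departure of any agent come from~\cite{MS19}. The search follows
Clarkson's reweighting method~\cite{Clarkson95}, which needs only a locality
property~\cite{GMRS08}. Lemma~\ref{lem:pierce} combines reweighting for hitting
sets~\cite{BG95} with Alon's counting argument~\cite{Alon98} for the
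Tardos--Kaiser theorem on $d$-intervals.

\section{Preliminaries}

\subsection{Allocation and fairness}

The agents are $[n]$ and the goods are $M=[m]$. We write $k=n-1$ throughout,
and logarithms are binary. Each valuation $v_i:2^M\to\mathbb R_{\ge0}$ is
\emph{monotone}: $v_i(S)\le v_i(S')$ whenever $S\subseteq S'$. It is
\emph{additive} if $v_i(S)=\sum_{g\in S}v_i(\{g\})$ for all $S$.

An allocation gives the agents disjoint bundles $A_1,\ldots,A_n$, and is
\emph{complete} if they cover $M$. It is EF1 if for all $i,j$ with
$A_j\ne\varnothing$ there is $g\in A_j$ with
$v_i(A_i)\ge v_i(A_j\setminus\{g\})$.

\subsection{Query model}

A value query returns $v_i(S)$. As in~\cite{LLTZ26}, a comparison query reports
whether $v_i(S)\ge v_i(S')$. Answering a query, or comparing two reported
values, takes unit time.

To remove ties, replace $v_i(S)$ by $v_i(S)+\varepsilon\sum_{g\in S}2^g$, where
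$\varepsilon>0$ is small enough to preserve all strict inequalities. The new
valuation is injective and strictly monotone, and it is additive if $v_i$ is.
We write $\prec_i$ for the linear order that it induces on $2^M$. One
comparison query decides whether $S\prec_i S'$, and so do the two values
$v_i(S),v_i(S')$. EF1 for the new valuations implies EF1 for the original
ones, so we work with $\prec_i$ from now on.

\subsection{Envy cycles}

\begin{lemma}[Inserting goods]
\label{lem:insert}
An EF1 allocation with $x$ unallocated goods can be made complete and EF1 in
polynomial time, using $O((n+x)n\log n)$ comparisons or $O((n+x)n)$ value
queries.
\end{lemma}

\begin{proof}
This is the procedure of Lipton et al.~\cite{LMMS04}. Rotate bundles along envy
cycles until some bundle is unenvied, add a good to it, and repeat. Both
operations preserve EF1, and each rotation reduces the number of envious pairs.
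Every agent keeps the $n$ bundles sorted, and an insertion changes only one of
them.
\end{proof}

\subsection{Reweighting}
\label{sec:reweight}

Fix a parameter $N$ and a line of at most $m$ weighted points. All weights
start at $1$, and $W$ denotes their current total. The \emph{gaps} of a set $H$
of points are the maximal nonempty runs of consecutive points outside $H$. We
call $H$ a \emph{net} if every gap has weight at most $W/N$.

We maintain a net from which no point can be deleted. To \emph{boost} some of
its gaps, double the weights in them and add a weighted median of each to $H$.
Each half of a boosted gap weighs at most the old $W/N$, so $H$ is still a net.
Then delete points from $H$ for as long as it remains a net.

\begin{lemma}[Reweighting]
\label{lem:reweight}
The net always has fewer than $2N$ points. After $T$ boosts of at most $d$ gaps
each, no point has been doubled more than $\log m+2dT/N$ times.
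\end{lemma}

\begin{proof}
Each point of $H$, together with its adjacent gaps, weighs more than $W/N$.
Summing over $H$ counts every point at most twice, so $|H|<2N$. A boost
multiplies $W$ by at most $1+d/N\le2^{2d/N}$. A point doubled $x$ times thus
satisfies $2^x\le m2^{2dT/N}$.
\end{proof}

\section{Algorithm and analysis}

We first define frames and show how to search among them. We then use the
search to grow the chains and to finish from a dominated pool. Finally, we give
the ways of making the pool dominated.

\subsection{Frames}

Let $X_1,\ldots,X_k$ be disjoint nonempty sequences of goods, the
\emph{chains}. Chain $j$ has length $\ell_j$, and $X_j(t)$ is the set of its
first $t$ goods. A \emph{grid} $G$ specifies for every $j$ a set of
\emph{levels} $G_j\subseteq[\ell_j]$ that contains $\ell_j$, and also
$\ell_j-1$ if $\ell_j>1$. The \emph{full grid} has $G_j=[\ell_j]$.

A \emph{claim} is a triple $(i,j,t)$ with $t\in G_j$, by which agent $i$ asks
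for $X_j(t)$. Each agent ranks her own claims according to $\prec_i$. On a
given chain, $(i,j,t)$ is \emph{below} $(i',j,t')$ if $(t,i)$ is
lexicographically smaller than $(t',i')$.

Choose on each chain $j$ a claim $e_j$ and a claim $c_j$, with $e_j$ below
$c_j$. Their agents are the \emph{holder} $h_j$ and the \emph{challenger}
$b_j$, respectively. The level $t_j$ of $c_j$ is the \emph{cut}. The
\emph{benchmark} $U_i$ is the worst set that agent $i$ asks for among her
chosen claims. The choice is a \emph{frame} on $G$ if the following hold.
\begin{enumerate}
\item[(F1)] The arcs $h_j\to b_j$ form a spanning tree on $[n]$, directed
 towards a \emph{root}.
\item[(F2)] Each $e_j$ asks for $U_{h_j}$.
\item[(F3)] Every claim $(i,j,t)\ne e_j$ below $c_j$ has $X_j(t)\prec_i U_i$.
\end{enumerate}
A set $S$ is \emph{dominated} in a frame if $S\preceq_i U_i$ for every agent
$i$.

\begin{lemma}[Any agent may leave]
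\label{lem:leave}
In a frame on the full grid, every set $X_j(t_j-1)$ is dominated. For every
agent $a$, the sets $X_j(t_j)$ can be matched to the other agents so that each
$i\ne a$ weakly prefers her set to $U_i$.
\end{lemma}

\begin{proof}
If $t_j>1$, the claim $(i,j,t_j-1)$ is below $c_j$, so the first statement
follows from (F2) and (F3). If $t_j=1$, it is trivial. Both $h_j$ and $b_j$
weakly prefer $X_j(t_j)$ to their benchmarks. View the chains as the edges of
the tree in (F1), and give each $i\ne a$ the first edge on her path to $a$.
\end{proof}

Frames are generated by the following \emph{deferred acceptance} process. A
claim that has been made \emph{loses} as soon as a claim below it has also been
made, which may be at once. An agent is \emph{free} if all claims that she has
made have lost. While some free agent has an unmade claim, the first such agent
makes her best unmade claim.

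Only an agent's latest claim can be one that has not lost. Since $k<n$, some
agent is always free. Once every chain has received two claims, the
\emph{state} consists of the two lowest claims made on each chain, called $e_j$
and $c_j$. These claims only move down, so the process never returns to an
earlier state.

\begin{lemma}[The sequence of frames]
\label{lem:sequence}
On every grid, the states of the process are exactly the frames, and there is
at least one. Order them by their time of appearance.
\begin{enumerate}
\item[(i)] Benchmarks and cuts never increase along the sequence.
\item[(ii)] In the first frame, some entire chain $X_j(\ell_j)$ is dominated.
\item[(iii)] The successor of a frame arises when its root makes her best claim
 among those lying below some $c_j$. No other agent's benchmark changes. If she
 has no such claim, the frame is the last one.
\end{enumerate}
\end{lemma}

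\begin{proof}
When the process ends, a free agent has made and lost a claim on every chain.
So some state occurs.

\paragraph{Every state is a frame.}
Consider the moment when a state first appears, just after a claim on some
chain $p$. The new claim and the formerly lowest claim on $p$ are $e_p$ and
$c_p$ in some order. The claims $e_j$ have not lost, so they are the latest
claims of $k$ distinct agents. The remaining agent has just lost her latest
claim, $c_p$. Hence every agent's latest claim belongs to the state and asks
for $U_i$. The set of claims made so far is therefore
\begin{equation}
\label{eq:made}
 \Pi=\{(i,j,t):t\in G_j,\ X_j(t)\succeq_i U_i\}.
\end{equation}
This gives (F2) and (F3).

Let $\tau_j$ be the time when $c_j$ lost, which is when the later of $e_j,c_j$
was made. If $b_j=h_{j'}$, this agent made $e_{j'}$ after $c_j$ had lost, so
$\tau_{j'}>\tau_j$. The arcs $h_j\to b_j$ thus contain no directed cycle or
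loop. All agents but one have exactly one outgoing arc, so (F1) holds.

\paragraph{Every frame is a state.}
Given a frame, define $\Pi$ by~\eqref{eq:made}. By (F3), $e_j$ and $c_j$ are
the two lowest claims of $\Pi$ on chain $j$. Stop the process just before its
first claim outside $\Pi$, or at its end if there is no such claim. Call an
agent \emph{done} if she has made all her claims in $\Pi$.

Some free agent is done. She is not a holder, because a done holder has made
$e_j$, which cannot have lost. So she is the root. Now suppose that $b_j$ is
done. She is either the root, who is free, or a holder whose latest claim is
some $e_{j'}\ne c_j$. In both cases $c_j$ has lost. Only $e_j$ can have beaten
it, so $h_j$ is done by (F2). By (F1) everyone is done, and the current state
is the given frame.

\paragraph{The three properties.}
Agents make their claims in decreasing order and $c_j$ only moves down, which
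gives (i). When the first frame appears, some chain $j$ has exactly two claims.
They belong to different agents, so both are at level $\ell_j$, and both are
latest claims. These two agents have benchmark $X_j(\ell_j)$. The others have
not yet asked for this set, so they prefer their benchmarks to it. This gives
(ii).

After a frame appears, only its root is free. By (F3), she has made no claim
below any $c_j$. Her claims lose without changing the state until she makes
such a claim. This gives (iii).
\end{proof}

For a cut $t_j\in G_j$, let $t_j^-$ be the largest element of $G_j\cup\{0\}$
smaller than $t_j$.

\begin{lemma}[Locality]
\label{lem:local}
Let $F$ be a frame on $G$. Suppose that a grid $G'$ contains every cut $t_j$ of
$F$ and gives the same values $t_j^-$. Then $F$ is a frame on $G'$. It has the
same successor on both grids, or none on either. Each cut of the successor is
$t_j$ or $t_j^-$, and at most one cut changes.
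\end{lemma}

\begin{proof}
An agent's highest claim below $c_j$, if she has one, is at level $t_j$ or
$t_j^-$. These highest claims are the same on both grids. By (F2) and (F3),
$e_j$ is one of them. By monotonicity, it suffices to check (F3) for them,
while (F1) and (F2) do not involve the grid. So $F$ is a frame on $G'$.

The root's claim in Lemma~\ref{lem:sequence}(iii) is also one of these highest
claims. If it lies on chain $j$, the successor consists of this claim and $e_j$
on that chain, and agrees with $F$ on all other chains.
\end{proof}

\subsection{Searching the frames}

We use two tests of a frame $F$. In the second, $M'$ is a fixed set of goods
that contains the chains.
\begin{enumerate}
\item[(A)] Some entire chain $X_j(\ell_j)$ is dominated.
\item[(B)] The \emph{remainder} $Z(F)=M'\setminus\bigcup_jX_j(t_j)$ is
 dominated.
\end{enumerate}
Neither test refers to the grid. By Lemma~\ref{lem:sequence}(i), the frames
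that pass a test form an initial segment of the sequence.

\begin{lemma}[Search]
\label{lem:search}
Fix one of the tests, and suppose that on every grid some frame passes it. The
last passing frame on the full grid can be found in polynomial time with
$O(n^3\log n\log m)$ comparisons or $O(n^3\log m)$ value queries.
\end{lemma}

\begin{proof}
Write $F(G)$ for the last passing frame on $G$. It is the unique passing frame
whose successor fails or does not exist. Lemma~\ref{lem:local} therefore gives
the following rule.
\begin{quote}
$(*)$ If $G'$ contains the cuts of $F(G)$ and gives the same values $t_j^-$ as
$G$, then $F(G')=F(G)$.
\end{quote}

\paragraph{One round.}
For each chain, maintain a net with parameter $N=8k$ on the levels
$1,\ldots,\ell_j-2$. The nets and the top two levels of each chain form the
current grid $G$. Compute $F(G)$. The \emph{critical gap} of chain $j$ consists
of the levels strictly between $t_j^-$ and $t_j$. If all critical gaps are
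empty, return $F(G)$, which is correct by $(*)$. Otherwise boost every nonempty
critical gap.

\paragraph{Number of rounds.}
Let $F^*$ be the desired frame, with cuts $t_j^*$. Call the positive levels
among $t_j^*-1$ and $t_j^*$ on chain $j$ \emph{targets}. There are at most $2k$
of them. We claim that every round that does not return doubles a target.

Let $G'$ be $G$ with all targets added. Applying $(*)$ to the full grid and
$G'$ gives $F(G')=F^*$. If no target lies in a critical gap, then $(*)$ also
gives $F(G')=F(G)$, with the same values $t_j^-$. But then $t_j=t_j^*$ and
$t_j^-=t_j^*-1$ for all $j$, so the round returns. This proves the claim.

After $T$ rounds without returning, Lemma~\ref{lem:reweight} gives
\[
 T\le2k\,(\log m+2T/N)=2k\log m+T/2.
\]
Hence $T\le4k\log m$.

\paragraph{Query count.}
Every agent keeps the $O(n^2)$ prefixes of the grid sorted. The initial sorting
takes $O(n^3\log n)$ comparisons in total. Each round adds at most $k$
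prefixes, which costs $O(n^2\log n)$ comparisons. The sorted lists suffice to
run deferred acceptance, which has $O(n^3)$ steps, and to evaluate test (A).
For test (B), a binary search along the frames takes $O(n\log n)$ further
queries. With value queries, each new prefix costs $n$ queries, so the initial
grid costs $O(n^3)$ and a round costs $O(n^2)$.
\end{proof}

Below, a \emph{search} is one application of Lemma~\ref{lem:search}.

\subsection{Growing the chains}

A \emph{configuration} partitions $M$ into $k$ chains, a \emph{pool} $P$, and a
set $J$ of goods \emph{set aside}. It also has a frame on the full grid with
$t_j=\ell_j$ for every $j$. The \emph{initial configuration} has $k$ chains of
one good each, any frame on them, and all other goods in the pool. It takes
$O(n^2\log n)$ queries to construct.

\begin{lemma}[Extension]
\label{lem:extend}
Given disjoint, possibly empty sets $R_1,\ldots,R_k\subseteq P$, one search and
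$O(n^2)$ further queries give a new configuration with the same $J$. No
benchmark decreases, the new pool is contained in the old one, and some $R_j$
is both dominated and disjoint from the new pool.
\end{lemma}

\begin{proof}
Append $R_j$ to chain $j$ for every $j$. The old frame remains a frame, since
its definition involves no level above the cuts. If it passes test (A), keep
it. Otherwise search for the last frame that passes (A).
Lemma~\ref{lem:sequence}(ii) permits this search, and the frame found precedes
the old one. In either case no benchmark or cut decreases.

Some entire chain $j$ is now dominated, and hence so is $R_j$. Its holder's
benchmark is a prefix of that chain, so this prefix must be the whole chain.
Thus $t_j=\ell_j$. Finally, truncate every chain at its cut and return the
removed goods to the pool.
\end{proof}

\begin{lemma}[Draining]
\label{lem:drain}
Suppose that the pool is covered by $N\ge2$ disjoint sets, called \emph{cells}.
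After $O(n\log N)$ extensions, the pool meets fewer than $k$ cells.
\end{lemma}

\begin{proof}
While the pool meets $x\ge k$ cells, divide these cells into $k$ groups whose
sizes differ by at most one. Extend with $R_j$ equal to the part of the pool in
group $j$. At least $\lfloor x/k\rfloor\ge x/(2k)$ cells leave the pool.
\end{proof}

\subsection{Completing the allocation}

\begin{lemma}[Completion]
\label{lem:complete}
If the pool of a configuration is dominated, one search and $O(n)$ further
queries give an EF1 allocation of $M\setminus J$.
\end{lemma}

\begin{proof}
Use test (B) with $M'=M\setminus J$. The frame of the configuration passes, and
it is a frame on every grid by Lemma~\ref{lem:local}. So a search finds the
last passing frame $F$ on the full grid. Let $z$ be its root.

If $F$ has no successor, then $z$ has no claim below any $c_j$, so all cuts
equal $1$. Give $Z(F)$ to $z$, and match the singletons $X_j(1)$ to the other
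agents by Lemma~\ref{lem:leave}. They do not envy $Z(F)$, so this is EF1.

Otherwise compute the successor $F'$, with benchmarks $U_i'$. By
Lemma~\ref{lem:local}, $Z(F')$ is $Z(F)$ with at most one good added. Since
$F'$ fails the test, some agent $a$ has $Z(F')\succ_a U_a'$. Choose $a=z$ if
possible. Give $Z(F')$ to $a$, and match the prefixes of $F'$ to the others by
Lemma~\ref{lem:leave}.

Every agent $i$ now weakly prefers her bundle to $U_i'$. By
Lemma~\ref{lem:leave}, nobody envies a prefix once its last good is removed. It
remains to show that $Z(F)\preceq_i U_i'$ for $i\ne a$. If $i\ne z$, this holds
because $U_i'=U_i$ and $F$ passes the test. If $i=z\ne a$, our choice of $a$
gives $Z(F)\preceq_z Z(F')\preceq_z U_z'$.
\end{proof}

\subsection{Choosing the cells deterministically}

Order the goods by their indices, so that the pool is a line to which
Section~\ref{sec:reweight} applies.

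\begin{lemma}[Piercing]
\label{lem:pierce}
Fix an agent $i$ and integers $d,K\ge1$, and let $N=6d^2K$. We can find a set
$H\subseteq P$ with $|H|<2N$, and $K$ disjoint subsets of $P$, each of which
$i$ weakly prefers to every union of at most $d$ gaps of $H$. The procedure
takes $T=N\lceil\log m\rceil$ rounds. Each round finds her best union of at
most $d$ gaps of a net, and $K$ more comparisons are made at the end.
\end{lemma}

\begin{proof}
Maintain a net on $P$ with parameter $N$. In round $s$, let $V_s$ be the
agent's best union of at most $d$ gaps, and boost those gaps. By
Lemma~\ref{lem:reweight}, every good lies in at most
$\Delta=3d\lceil\log m\rceil$ of the sets $V_1,\ldots,V_T$.

If two of these sets intersect, one contains the left endpoint of an interval
of the other. So any $x$ of the sets contain at most $xd(\Delta-1)$
intersecting pairs, and one of them meets at most $2d(\Delta-1)$ of the others.
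Select such a set, discard those that it meets, and repeat. This selects at
least $T/(2d\Delta)=K$ pairwise disjoint sets.

Keep $K$ of them, let $V_s$ be the agent's worst among these, and let $H$ be
the net at the start of round $s$. Every union of at most $d$ gaps of $H$ is
weakly worse than $V_s$.
\end{proof}

A \emph{guard} for agent $i$ consists of a set $H\subseteq P$ with $|H|<12k^3$
and disjoint sets $R_1,\ldots,R_k\subseteq P$, each of which she weakly prefers
to every union of at most $k$ gaps of $H$. Put $Q=(12n^3+1)^n$.

\begin{lemma}[Finding a guard]
\label{lem:guard}
A guard can be found with $O(Qn^3\log m)$ queries, in time $Q\cdot
\mathrm{poly}(n,m)$. For an additive agent, $O(n^2\log n\log m)$ queries and
polynomial time suffice, and $|H|=O(n^2)$.
\end{lemma}

\begin{proof}
In general, apply Lemma~\ref{lem:pierce} with $d=K=k$. A net has at most
$12k^3$ gaps, so each round can try all of the at most $Q$ unions.

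For an additive agent, take $d=1$ and $K=k^2$. Merge the $k^2$ resulting sets
into $k$ groups of $k$. By additivity, each group is at least as good as any
$k$ gaps together. To find the best gap in each round, keep the gaps sorted. A
round inserts at most one point into the net, and there are at most $2N+T$
deletions overall. So $O(T)$ gaps are ever created, and each is placed with
$O(\log N)$ comparisons.
\end{proof}

\begin{lemma}[Using guards]
\label{lem:useguards}
One guard for each agent and $O(n\log n)$ extensions give a configuration with
a dominated pool. Only goods from the guards' sets $H$ are set aside.
\end{lemma}

\begin{proof}
Start from the initial configuration. For $i=1,\ldots,n$, find a guard for $i$
on the current pool, with set $H_i$, and extend using its sets $R_j$. One of
these becomes dominated. From then on, $i$ weakly prefers her benchmark to
every union of at most $k$ gaps of $H_i$.

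Now set aside the goods of $\bigcup_iH_i$ that are still in the pool. The
points of $\bigcup_iH_i$ cut the line into $O(n^4)$ intervals, which we use as
cells. The pool goods in any one cell lie in a single gap of each $H_i$. After
draining, the pool lies in fewer than $k$ cells, so it is dominated.
\end{proof}

\subsection{Choosing the cells at random}

Random cells avoid the enumeration in Lemma~\ref{lem:guard}. The surviving
cells may still be valuable, because the agents' preferences determine which
cells survive. We show that a few deletions remove this value.

Let $P$ be the initial pool, and let $P_p$ denote a random subset that contains
each good of $P$ independently with probability $p$. The union of independent
copies of $P_p$ and $P_{p'}$ is distributed as $P_{p''}$ for some
$p''\le p+p'$. So for every family $\mathcal E$ of subsets of $P$ that is
closed under supersets, and every positive integer $y\le1/p$,
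\begin{equation}
\label{eq:sprinkle}
 \Pr[P_{yp}\notin\mathcal E]\le\Pr[P_p\notin\mathcal E]^{\,y}.
\end{equation}

\begin{lemma}[Random cells]
\label{lem:random}
With $O(n\log n)$ extensions and $O(n^4\log n\log m)$ further queries, we can
obtain a configuration with $|J|=O(n^2)$ whose pool is dominated with
probability at least $0.7$.
\end{lemma}

\begin{proof}
Set
\[
 r=8n,\qquad \eta=\frac1{4r},\qquad \rho=\frac1{kr^3},\qquad
 N=k^2r^5,\qquad q=\bigl\lceil\eta^{-2}\ln(20nr)\bigr\rceil .
\]

\paragraph{The procedure.}
Assign the goods of $P$ independently and uniformly to $R_1,\ldots,R_k$, and
extend. Let $B_i$ be agent $i$'s benchmark after this extension. Next, assign
the goods of $P$ independently and uniformly to $N$ cells, and drain. The pool
now lies in the union $S$ of some $k$ cells.

Each agent $i$ then scans $S$ from left to right. For $0\le s\le r$, define
\[
 \phi_s(C)=\Pr\bigl[C\cup P_{(r-s)\rho}\succ_i B_i\bigr].
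\]
For $s\ge1$, let $\hat\phi_s(C)$ be the corresponding frequency over $q$
independent samples of $P_{(r-s)\rho}$. All samples are drawn in advance,
independently of both partitions. The functions $\phi_s$ and $\hat\phi_s$ are
monotone in $C$, and $\phi_s\le\phi_{s-1}$.

Start with $C=\varnothing$. In stage $s=1,\ldots,r$, add the unscanned goods of
$S$ to $C$ in order, until the next good $g$ would give
$\hat\phi_s(C\cup\{g\})>3s\eta$. Then \emph{mark} $g$, skip it, and move to the
next stage. If $S$ runs out first, the scan ends. After all $n$ scans, set
aside every marked good that is in the pool.

By monotonicity, each stage can be carried out by a binary search with
$O(q\log m)$ queries. All scans together use
$O(nrq\log m)=O(n^4\log n\log m)$ queries and mark at most $nr$ goods.

\paragraph{The benchmarks are high.}
We claim that, with probability at least $0.9$,
\begin{equation}
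\label{eq:start}
 \phi_0(\varnothing)\le\eta\qquad\text{for every agent.}
\end{equation}
Let $L$ be agent $i$'s best set with $\Pr[P_{r\rho}\succeq_i L]\ge\eta$. Then
$\Pr[P_{r\rho}\succ_i L]<\eta$. Each $R_j$ is distributed as $P_{1/k}$, and
$1/k=r^2\cdot r\rho$. So~\eqref{eq:sprinkle} gives
\[
 \Pr[R_j\prec_i L]\le(1-\eta)^{r^2}\le e^{-2n}.
\]
Except with probability $n^2e^{-2n}<0.1$, this event occurs for no pair $i,j$.
Some $R_j$ is dominated, so then $B_i\succeq_i L$, which
gives~\eqref{eq:start}. From now on, condition on a first partition for
which~\eqref{eq:start} holds.

\paragraph{The estimates are accurate.}
Call stage $s$ \emph{accurate} if the set $C$ at its end satisfies
\[
 \phi_s(C)\le(3s+1)\eta,
 \qquad\text{and}\qquad
 \phi_s(C\cup\{g\})\ge(3s-1)\eta\ \text{ if it marks }g.
\]
If all earlier stages were accurate, then stage $s$ starts with
\begin{equation}
\label{eq:invariant}
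 \phi_{s-1}(C)\le(3s-2)\eta .
\end{equation}
The sets that stage $s$ can examine form an increasing sequence, which is
independent of that stage's samples. Consider the first of them with
$\phi_s>(3s+1)\eta$ and the last with $\phi_s<(3s-1)\eta$, when these exist.
By~\eqref{eq:invariant}, the former is not the starting set. The stage is
accurate if $\hat\phi_s$ exceeds $3s\eta$ on the former and does not on the
latter. By Hoeffding's inequality, this fails with probability at most
$2e^{-2q\eta^2}\le1/(10nr)$. So all stages of all scans are accurate with
probability at least $0.9$.

\paragraph{No scan marks $r$ goods.}
The surviving cells depend on the random partition, so we take a union bound
over them. Fix an agent, her samples, and any $k$ cell indices. Imagine running
her scan on the union $S$ of these cells, which is distributed as $P_\delta$
with $\delta=k/N=\rho/r^2$.

Reveal $S$ from left to right. Suppose that each stage before $s$ was accurate
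and marked a good. This event depends only on the part revealed so far, and it
implies~\eqref{eq:invariant} for the current set $C$. Let
\[
 \mathcal E=\{D\subseteq P:\phi_s(C\cup D)\ge(3s-1)\eta\}.
\]
The densities in $\phi_{s-1}$ and $\phi_s$ differ by $\rho$, so
\[
 (3s-2)\eta\ge\phi_{s-1}(C)\ge\mathbb E\bigl[\phi_s(C\cup P_\rho)\bigr]
 \ge(3s-1)\eta\,\Pr[P_\rho\in\mathcal E].
\]
Hence $\Pr[P_\rho\notin\mathcal E]\ge1/(3r)$. With
$x=\Pr[P_\delta\in\mathcal E]$, inequality~\eqref{eq:sprinkle} gives
$1/(3r)\le(1-x)^{r^2}$. Therefore $x\le\ln(3r)/r^2\le1/r$.

If stage $s$ is accurate and marks a good, the part of $S$ that was unscanned
at its start belongs to $\mathcal E$. This has conditional probability at most
$x$. So all $r$ stages are accurate and mark a good with probability at most
$r^{-r}$. Since $N\le r^7$, the probability that this happens for some agent
and some $k$ cells is at most
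\[
 nN^kr^{-r}\le nr^{7k-8n}<0.1 .
\]

\paragraph{Conclusion.}
With probability at least $0.7$, none of the three failures occurs. Then every
scan exhausts $S$ during an accurate stage $s$. Its final set $C$ consists of
all goods of $S$ that this agent did not mark, and
$\phi_s(C)\le(3r+1)\eta<1$. This implies $C\preceq_i B_i$, since otherwise
$\phi_s(C)=1$. The final pool is contained in $C$, and benchmarks have not
decreased. So the pool is dominated.
\end{proof}

\subsection{Proof of the main theorem}

\begin{algorithm}
\label{alg:main}
Start from the initial configuration.
\begin{enumerate}
\item Make the pool dominated, as follows.
 \begin{enumerate}
 \item[(a)] Apply Lemma~\ref{lem:random}, and check the pool with $n$
  comparisons. If it is not dominated, start again.
 \item[(b)] If $Q\le\log m$, apply Lemma~\ref{lem:useguards} with general
  guards. Otherwise drain with singleton cells, and set aside the fewer than
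  $k$ goods left in the pool.
 \item[(c)] Apply Lemma~\ref{lem:useguards} with additive guards.
 \end{enumerate}
\item Find an EF1 allocation of $M\setminus J$ by Lemma~\ref{lem:complete}.
\item Insert the goods of $J$ by Lemma~\ref{lem:insert}.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every version of Algorithm~\ref{alg:main}, the first step ends with a
dominated pool. So the output is complete and EF1. A search costs
$O(n^3\log n\log m)$ comparisons or $O(n^3\log m)$ value queries.

In (a), the expected number of attempts is at most $10/7$. Each attempt uses
$O(n\log n)$ searches and $O(n^4\log n\log m)$ other queries, and
$|J|=O(n^2)$. In (c), there are $O(n\log n)$ searches, the guards cost
$O(n^3\log n\log m)$ queries, and $|J|=O(n^3)$. In both cases the total is
$O(n^4\log^2 n\log m)$ comparisons or $O(n^4\log n\log m)$ value queries.

In (b), suppose first that $Q>\log m$. There are $O(n\log m)$ searches, which
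use $O(n^4\log n\log^2 m)$ comparisons or $O(n^4\log^2 m)$ value queries. These
bounds are also $n^{O(n)}\log m$, since $\log m<Q=n^{O(n)}$.

Now suppose that $Q\le\log m$. The guards cost $O(Qn^4\log m)$ queries. Since
$Q\ge n\log n$, this also covers the $O(n\log n)$ searches and the insertion of
$O(n^4)$ goods. The total is both $n^{O(n)}\log m$ and $O(n^4\log^2 m)$.

Every search, scan, and insertion takes polynomial time. The only exhaustive
enumeration has size at most $Q$, and it is performed only when $Q\le\log m$.
This proves the bound on the running time.
\end{proof}

\section{Discussion}

For a fixed number of agents, dropping additivity does not change the
logarithmic query complexity of EF1. Two questions remain open.

First, we have not obtained a deterministic bound of $\mathrm{poly}(n)\log m$
for all monotone valuations. The exponential factor in
Theorem~\ref{thm:main}(b) comes only from finding the best union of $k$ gaps.
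Additivity and randomization each avoid this step.

Second, our dependence on $n$ is roughly $n^4$, while the lower bound for
comparisons is $\Omega(n\log(m/n))$. We have also treated only goods, and it is
natural to ask for the same bounds for monotone chores.

\end{document}
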